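# The a priori tan Θ theorem holds in every unitarily invariant norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one spectral component of a self-adjoint operator lies in a finite gap of the rest of the spectrum, at distance $d$ from it. Albeverio and Motovilov proved that an off-diagonal perturbation $V$ with $\|V\|<\sqrt2\,d$ rotates the corresponding spectral subspace by at most $\arctan(\|V\|/d)$. Under the same hypothesis, we prove that the tangents of all the principal angles are weakly majorized by the singular values of the off-diagonal block of $V$, divided by $d$. The theorem therefore holds in every unitarily invariant norm with the optimal constant $1$. This answers a question of Baranov and Motovilov, who obtained the constant $3$. For the Schatten norms with $p\ge2$, we prove the bound under the weaker condition $\|V\|^2<d|\Delta|$, where $|\Delta|$ is the length of the gap.

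## 1. Introduction

### Setting

Let $A$ be a possibly unbounded self-adjoint operator on a separable Hilbert space $\mathfrak H$. Assume that $\operatorname{spec}(A)=\sigma_0\cup\sigma_1$, where $\sigma_0$ lies in a finite gap $\Delta$ of $\sigma_1$ and $d=\operatorname{dist}(\sigma_0,\sigma_1)>0$. After adding a constant to $A$, we may write
$$
\Delta=(-\gamma,\gamma),\qquad a:=\gamma-d\ge0,\qquad \sigma_0\subset[-a,a].
$$
Put $P=\mathsf E_A(\sigma_0)$, $\mathfrak A_0=\operatorname{Ran}P$ and $\mathfrak A_1=\mathfrak A_0^\perp$. Let $V$ be bounded, self-adjoint and off-diagonal, so that
$$
A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad
V=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad L=A+V.
$$
Then $\|A_0\|\le a$, and $\|A_1x\|\ge\gamma\|x\|$ on $\operatorname{Dom}(A_1)$. Write $v=\|V\|=\|B\|$ and $Q=\mathsf E_L(\Delta)$.

If $v^2<d|\Delta|=2\gamma d$, then $\operatorname{Ran}Q$ is the graph of a bounded operator $X:\mathfrak A_0\to\mathfrak A_1$ [KMM]. Two versions of the operator angle are in use:
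$$
\Theta=\arctan|X|\ \text{ on }\mathfrak A_0,\qquad
\widehat\Theta=\arcsin|P-Q|\ \text{ on }\mathfrak H.
$$

For a bounded operator $K$, not necessarily compact, let
$$
s_j(K)=\inf\{\|K-F\|:\operatorname{rank}F<j\}.
$$
The principal angles are $\theta_j=\arctan s_j(X)$. A *unitarily invariant norm* is a norm of the form
$$
|||K|||=\sup_k\Phi(s_1(K),\dots,s_k(K),0,\dots),
$$
where $\Phi$ is a symmetric gauge function. The value $+\infty$ is allowed.

### Previously known results

The *a priori* tan Θ theorem states that
$$
\|\tan\Theta\|\le \|V\|/d\qquad\text{if }\|V\|<\sqrt2\,d. \tag{1}
$$
Motovilov and Selin [MS] proved it for $\|V\|<d$. Albeverio and Motovilov [AM, Theorem 1] proved it in the stated range, and Motovilov [M] gave another proof.

The classical theorems of Davis and Kahan [DK] hold in all unitarily invariant norms, but they do not give such an extension of (1). Their sin Θ theorem controls only the sines of the angles. The *a posteriori* tan Θ theorem ([DK]; see [KMM, N] for finite gaps) replaces $d$ by the distance from $\sigma_1$ to $\operatorname{spec}(L)\cap\Delta$, which can be arbitrarily small.

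The best previous extensions of (1) that we know of are due to Baranov and Motovilov [BM, Corollary 1 and Theorem 3]:

- $|||\tan\widehat\Theta|||\le c_2\,|||V|||/d$ if $\|V\|<\sqrt2\,d$, with a universal constant $1\le c_2\le3$;
- the same bound with the constant $2$ if $\|V\|\le d$;
- $|||\tan^2\widehat\Theta|||\le 2\,|||V^2|||/d^2$ if $V$ is compact and $\|V\|<d$, which gives the constant $\sqrt2$ for the Schatten norms with $p\ge2$.

They leave open whether (1) holds for all unitarily invariant norms, and what the sharp value of $c_2$ is.

### New results

**Theorem 1.** *Assume that*
$$
\|V\|<\sqrt2\,d\qquad\text{or}\qquad \|V\|^2\le d\sqrt{a\gamma}. \tag{2}
$$
*Then*
$$
\sum_{j=1}^k\tan\theta_j\le\frac1d\sum_{j=1}^k s_j(B)\qquad\text{for every }k\ge1. \tag{3}
$$
*Consequently, for every unitarily invariant norm,*
$$
|||\tan\Theta|||\le\frac{|||B|||}{d},\qquad
|||\tan\widehat\Theta|||\le\frac{|||V|||}{d}. \tag{4}
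$$
*If in addition $|\Delta|=2d$, then $\tan\theta_j\le s_j(B)/d$ for every $j$.*

The case $k=1$ of (3) is (1), and (4) shows that $c_2=1$. The second condition in (2) admits perturbations much larger than $\sqrt2\,d$ when the gap is long. Both conditions imply $\|V\|^2<d|\Delta|$. For the squares of the tangents, this last condition is enough.

**Theorem 2.** *Assume only that $\|V\|^2<d|\Delta|$. Then*
$$
\sum_{j=1}^k\tan^2\theta_j\le\frac1{d^2}\sum_{j=1}^k s_j(B)^2\qquad\text{for every }k\ge1. \tag{5}
$$
*Consequently, $|||\tan^2\widehat\Theta|||\le|||V^2|||/d^2$ for every unitarily invariant norm, and (4) holds for the Schatten norms with $2\le p\le\infty$.*

Section 6 shows that equality can hold in all these inequalities at once. It also shows that the bound on individual angles fails for every gap length $|\Delta|>2d$. We do not decide whether (3) holds in the whole range of Theorem 2.

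### Idea of the proof

Let $Q^\perp=I-Q$ and consider the bounded operator
$$
R=(V+Q^\perp A)|_{\mathfrak A_0}:\mathfrak A_0\to\mathfrak H. \tag{6}
$$
The triangle inequality bounds $\sum_{j\le k}s_j(R)$ above by $\sum_{j\le k}(s_j(B)+a\sin\theta_j)$. The main step is the termwise lower bound
$$
s_j(R)\ge d\tan\theta_j+a\sin\theta_j .
$$
The sine terms then cancel, much as in the Davis–Kahan proof of the sin Θ theorem. The argument does not use (1) and needs no compactness assumption.

## 2. Preliminaries

We use the following standard facts about singular numbers of bounded operators [GK, Chapters II and III].

- The Ky Fan sums $\sum_{j\le k}s_j(K)$ are norms, and $s_j(KK')\le s_j(K)\|K'\|$.
- If $\|Ku\|\ge c\|u\|$ on a subspace of dimension $j$, then $s_j(K)\ge c$.
- $\sum_{j\le k}\|Ku_j\|^2\le\sum_{j\le k}s_j(K)^2$ for orthonormal $u_1,\dots,u_k$.
- $s_j(f(|K|))=f(s_j(K))$ for continuous increasing $f$ with $f(0)=0$.
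- Domination in all Ky Fan norms implies domination in all unitarily invariant norms.

The only result we need from perturbation theory is the following theorem of Kostrykin, Makarov and Motovilov [KMM], in the form given in [AM, Theorem 2.4].

**Theorem A.** *If $v^2<2\gamma d$, then $\operatorname{Ran}Q=\{u\oplus Xu:u\in\mathfrak A_0\}$ for a bounded operator $X$. Moreover, $\operatorname{spec}(L)\cap\Delta\subset[-a-r,a+r]$, where*
$$
r=v\tan\Bigl(\frac12\arctan\frac{2v}{\gamma+a}\Bigr)<d.
$$

From now on we assume $v^2<2\gamma d$ and regard $\mathfrak A_0,\mathfrak A_1$ as subspaces of $\mathfrak H$. Since $\Delta$ is bounded, $\operatorname{Ran}Q\subset\operatorname{Dom}(L)=\mathfrak A_0\oplus\operatorname{Dom}(A_1)$. Hence $\operatorname{Ran}X\subset\operatorname{Dom}(A_1)$. Put
$$
T=|X|=\tan\Theta,\qquad C=(I+T^2)^{-1/2}=\cos\Theta,\qquad S=TC=\sin\Theta.
$$

The map $Ju=Cu\oplus XCu$ is an isometry of $\mathfrak A_0$ onto $\operatorname{Ran}Q$. Its adjoint is $J^*(u\oplus x)=C(u+X^*x)$, and $JJ^*=Q$. In particular,
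$$
\|Q^\perp u\|=\|Su\|\qquad(u\in\mathfrak A_0). \tag{7}
$$

The operator $\Lambda=J^*LJ$ is bounded and self-adjoint. It satisfies $LJ=J\Lambda$, and $J^*L=\Lambda J^*$ on $\operatorname{Dom}(L)$. Put $\ell=\|\Lambda\|$, so that $\ell\le a+r$. The number $r$ satisfies $r(r+\gamma+a)=v^2$, that is, $(a+r)^2+d(a+r)=a\gamma+v^2$. Therefore
$$
\ell<\gamma,\qquad \ell^2+d\ell\le a\gamma+v^2. \tag{8}
$$

**Lemma 3.** *For every $u\in\mathfrak A_0$,*
$$
\Lambda C^{-1}u=C^{-1}(A_0u+BXu),\qquad \Lambda Cu=C(A_0u+X^*B^*u), \tag{9}
$$
$$
\|A_0u\|^2+\|B^*u\|^2-\|\Lambda Cu\|^2=\|A_1Xu\|^2+\|BXu\|^2-\|\Lambda CT^2u\|^2, \tag{10}
$$
$$
\|Ru\|^2\ge\gamma^2\|Tu\|^2+\|BXu\|^2+\|CX^*B^*u\|^2-\|\Lambda CT^2u\|^2. \tag{11}
$$

*Proof.* The first identity in (9) follows from the $\mathfrak A_0$-component of $LJC^{-1}u=J\Lambda C^{-1}u$. The second is $\Lambda J^*u=J^*Lu$.

For $f\in\operatorname{Dom}(L)$ we have $\|Q^\perp Lf\|^2=\|Lf\|^2-\|\Lambda J^*f\|^2$. Taking $f=u$ gives the left side of (10), and taking $f=Xu$ gives the right side. They agree because $Q^\perp L(u+Xu)=0$.

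Finally, $Ru=Q^\perp Lu+QVu$ is an orthogonal sum, and $\|QVu\|=\|J^*Vu\|=\|CX^*B^*u\|$. Substituting the right side of (10) for $\|Q^\perp Lu\|^2$ and using $\|A_1Xu\|\ge\gamma\|Tu\|$ gives (11). ∎

For eigenvectors of $T$, identity (10) is the key identity of [AM, Lemma 2.2].

We record what Lemma 3 gives for approximate eigenvectors. Suppose $\|u_n\|=1$ and $(T^2-t)u_n\to0$. Then $(f(T^2)-f(t))u_n\to0$ for every continuous $f$. Pass to a subsequence along which the limits
$$
b=\lim\|B^*u_n\|,\qquad w=\lim\|BXu_n\|,\qquad z=\lim\|\Lambda u_n\| \tag{12}
$$
exist. Then $b\le v$ and $z\le\ell<\gamma$. Identity (10) and the first identity in (9) give
$$
b^2\ge\gamma^2t+w^2+(1-t)z^2-a^2, \tag{13}
$$
$$
\sqrt{1+t}\;z\le\sqrt{1+\|X\|^2}\,(a+w). \tag{14}
$$

The next lemma gives rough bounds on $\|X\|$. Its proof follows that of [AM, Theorem 3.2].

**Lemma 4.** *We have $\|X\|^2<2$. If $v<\sqrt2\,d$ and $\|X\|>1$, then $a<d/2$ and $\|X\|^2\le2d/\gamma$.*

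*Proof.* We may assume $t:=\|X\|^2>1$. Since $t\in\operatorname{spec}(T^2)$, we can apply (13) and (14). Put $x=\max\{a,z\}\in[a,\gamma)$. By (14), $w\ge x-a\ge0$. Since $1-t<0$, inequality (13) yields
$$
v^2\ge t(\gamma^2-x^2)+2x(x-a). \tag{15}
$$
If $t\ge2$, then $v^2\ge2(\gamma^2-ax)\ge2\gamma d$, a contradiction.

Now let $v^2<2d^2$. Using $t>1$ in (15) gives
$$
v^2\ge\gamma^2-a^2+(x-a)^2\ge d(d+2a),
$$
so $a<d/2$ and $\gamma<3d/2$. If $t>2d/\gamma$, then (15) gives
$$
v^2\ge2d\gamma-\frac{2a}{\gamma}\,x(\gamma-x)\ge2d\gamma-\frac{a\gamma}2=2d^2+a\Bigl(2d-\frac\gamma2\Bigr)\ge2d^2,
$$
again a contradiction. ∎

## 3. The key inequality

**Proposition 5.** *Assume (2). Let $0\le m\le\|X\|^2$, and let $u$ be a unit vector in $\operatorname{Ran}\mathsf E_{T^2}([m,\infty))$. Then*
$$
\|Ru\|^2\ \ge\ \gamma^2m-a\gamma\frac{m^2}{1+m}\ =\ \gamma\Bigl(dm+a\frac m{1+m}\Bigr). \tag{16}
$$

*Proof.* We distinguish two cases.

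**Case 1: $\ell^2\le a\gamma$.** By (11),
$$
\|Ru\|^2\ge\gamma^2\|Tu\|^2-a\gamma\|CT^2u\|^2=\gamma\bigl(d\|Tu\|^2+a\|Su\|^2\bigr).
$$
Since $\|Tu\|^2\ge m$ and $\|Su\|^2\ge m/(1+m)$, this proves (16).

**Case 2: $\ell^2>a\gamma$.** By (8), $v^2>d\ell>d\sqrt{a\gamma}$. The second alternative in (2) therefore fails, so $v<\sqrt2\,d$.

Dividing $A$ and $V$ by $d$ does not change $X$, and (16) is homogeneous. We may thus assume
$$
d=1,\qquad \gamma=1+a,\qquad v^2<2.
$$
Put $M=\max\{1,\|X\|^2\}$ and $\rho=\ell^2/\gamma^2<1$.

*Step 1: two numerical inequalities.* We claim that
$$
\gamma M^2\le2+M,\qquad \gamma(M^2+4\rho M)\le(2+M)^2. \tag{17}
$$

Suppose first that $M>1$. Lemma 4 gives $M\le2$, $\gamma M\le2$ and $a/\gamma\le1/3$. Hence $\gamma M^2\le2M\le2+M$. Also $aM(M+4)\le12a/\gamma\le4$, so
$$
\gamma(M^2+4\rho M)\le M^2+4M+aM(M+4)\le(2+M)^2.
$$

Suppose next that $M=1$. Then (17) says that $\gamma\le3$ and $\gamma^2+4\ell^2\le9\gamma$. By (8) and the assumption of Case 2,
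$$
\ell^2+\ell<a\gamma+2<\ell^2+2.
$$
Thus $\ell<2$. It follows that $\gamma(\gamma-1)<\ell^2<4$, so $1\le\gamma<13/5$. It also follows that $\frac32\ell^2\le\ell^2+\ell<\gamma^2-\gamma+2$. Therefore
$$
3(\gamma^2+4\ell^2-9\gamma)<11\gamma^2-35\gamma+16.
$$
The right side is convex in $\gamma$. It equals $-8$ at $\gamma=1$ and $-16/25$ at $\gamma=13/5$, so it is negative in between. This proves (17).

*Step 2: the negative term in (11).* Define nonnegative numbers $e_0,\dots,e_3$ by
$$
e_0^2=\gamma^2(\|Tu\|^2-m),\quad e_1=\|BXu\|,\quad e_2=\|CX^*B^*u\|,\quad e_3^2=\frac{a\gamma m^2}{1+m}.
$$
By (11), it suffices to prove
$$
\|\Lambda CT^2u\|^2\le e_0^2+e_1^2+e_2^2+e_3^2. \tag{18}
$$

Since $C(2+T^2)=C+C^{-1}$, we have
$$
(2+m)\,CT^2=2C(T^2-m)+m(C+C^{-1}).
$$
Apply $\Lambda$ and use both identities in (9):
$$
(2+m)\Lambda CT^2u=2\Lambda C(T^2-m)u+mC^{-1}BXu+mCX^*B^*u+m(C+C^{-1})A_0u. \tag{19}
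$$

The spectral measure $\nu$ of $T^2$ in the state $u$ is supported in $[m,M]$, and $(t-m)/(1+t)$ increases with $t$. Hence
$$
\|\Lambda C(T^2-m)u\|^2\le\ell^2\int\frac{(t-m)^2}{1+t}\,d\nu(t)\le\rho\,\frac{M-m}{1+M}\,e_0^2 .
$$
Moreover, $\|C^{-1}\|\le\sqrt{1+M}$, $\|C+C^{-1}\|\le(2+M)/\sqrt{1+M}$ and $\|A_0u\|\le a$. So (19) gives
$$
(2+m)\|\Lambda CT^2u\|\le\alpha_0e_0+\alpha_1e_1+\alpha_2e_2+\alpha_3e_3,
$$
where $\alpha_i\ge0$ and
$$
\alpha_0^2=4\rho\,\frac{M-m}{1+M},\quad \alpha_1^2=(1+M)m^2,\quad \alpha_2^2=m^2,\quad \alpha_3^2=\frac a\gamma\,\frac{(2+M)^2(1+m)}{1+M}.
$$

*Step 3: conclusion.* By the Cauchy–Schwarz inequality, (18) follows if
$$
\Pi(m):=\alpha_0^2+\alpha_1^2+\alpha_2^2+\alpha_3^2-(2+m)^2\le0.
$$
The function $\Pi$ is a quadratic polynomial in $m$ with leading coefficient $1+M>0$. Using $a/\gamma=1-1/\gamma$, we find
$$
(1+M)\,\Pi(0)=M^2+4\rho M-\frac{(2+M)^2}{\gamma},\qquad
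\frac{\Pi(M)}{2+M}=M^2-\frac{2+M}{\gamma}.
$$
Both values are nonpositive by (17). By convexity, $\Pi\le0$ on $[0,M]$. This proves (18), and hence (16). ∎

## 4. Proof of Theorem 1

Fix $j$ with $\theta_j>0$, and let $0\le m<\tan^2\theta_j$. The projection $E=\mathsf E_{T^2}([m,\infty))$ has rank at least $j$, since otherwise $s_j(T)\le\|T-TE\|\le\sqrt m$. Proposition 5 therefore gives
$$
s_j(R)^2\ge\gamma\Bigl(dm+a\frac m{1+m}\Bigr).
$$
Let $m\uparrow\tan^2\theta_j$. Since $\gamma=d+a$, the Cauchy–Schwarz inequality yields
$$
s_j(R)\ge\sqrt{(d+a)(d\tan^2\theta_j+a\sin^2\theta_j)}\ge d\tan\theta_j+a\sin\theta_j. \tag{20}
$$
This also holds trivially when $\theta_j=0$.

On the other hand, $Ru=B^*u+Q^\perp A_0u$. By (7),
$$
s_j(Q^\perp A_0)=s_j(SA_0)\le a\sin\theta_j.
$$
The triangle inequality for the Ky Fan norms now gives
$$
\sum_{j\le k}(d\tan\theta_j+a\sin\theta_j)\le\sum_{j\le k}s_j(R)\le\sum_{j\le k}s_j(B)+a\sum_{j\le k}\sin\theta_j.
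$$
Cancelling the sine terms proves (3). The first inequality in (4) follows by Ky Fan dominance.

For the second, note that
$$
(P-Q)^2=PQ^\perp P+P^\perp QP^\perp=X^*X(I+X^*X)^{-1}\oplus XX^*(I+XX^*)^{-1}.
$$
Thus $\tan\widehat\Theta=|X|\oplus|X^*|$, while $|V|=|B^*|\oplus|B|$. The singular numbers of these two operators are those of $X$ and of $B$, respectively, each repeated twice. The $k$-th partial sum of a doubled sequence is the sum of the original partial sums of orders $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Hence (3) passes to the doubled sequences, and the second inequality in (4) follows.

Finally, if $|\Delta|=2d$, then $a=0$ and $A_0=0$. Hence $Ru=B^*u$, and (20) gives $s_j(B)\ge d\tan\theta_j$. ∎

## 5. Proof of Theorem 2

If $a=0$, the hypothesis is $v<\sqrt2\,d$, and (5) follows from the last assertion of Theorem 1. So let $a>0$.

We first show that if $\|u_n\|=1$ and $(T^2-t)u_n\to0$, then
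$$
\liminf_{n\to\infty}\Bigl(\|B^*u_n\|^2+\frac da\|SA_0u_n\|^2\Bigr)\ge d^2t+ad\,\frac t{1+t}. \tag{21}
$$
Pass to a subsequence that realizes the lower limit and along which the limits (12) and $y=\lim\|SA_0u_n\|$ exist. By Lemma 4, $t<2$. There are three cases.

*(i) $z^2\le a\gamma$.* By (6) and (7), $\|Ru_n\|\le\|B^*u_n\|+\|SA_0u_n\|$. The Cauchy–Schwarz inequality and (11) give
$$
\gamma\Bigl(\frac{b^2}d+\frac{y^2}a\Bigr)\ge(b+y)^2\ge\gamma^2t-\frac{z^2t^2}{1+t}\ge\gamma\Bigl(dt+a\frac t{1+t}\Bigr).
$$
This is (21).

*(ii) $z^2>a\gamma$ and $t\le1$.* By (13),
$$
b^2\ge\gamma^2t+(1-t)a\gamma-a^2=\gamma dt+ad\ge d^2t+ad,
$$
which implies (21).

*(iii) $z^2>a\gamma$ and $1<t<2$.* Put $\kappa=\sqrt{t-1}\in(0,1)$. Since $\kappa^2\le(1+t)/3$ and $\|X\|^2<2$, inequality (14) gives $w\ge(\kappa z-a)_+$. The function $x\mapsto x^2-(x-a)_+^2$ is nondecreasing on $[0,\infty)$, and $z<\gamma$. So (13) gives
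$$
b^2\ge\gamma^2-a^2+\kappa^2(\gamma^2-z^2)+(\kappa z-a)_+^2\ge\gamma^2-a^2+(\kappa\gamma-a)_+^2.
$$
Now $\kappa\gamma-a=\kappa d-(1-\kappa)a$, and $(\xi-\eta)_+^2\ge\xi^2-2\xi\eta$ for $\xi,\eta\ge0$. Therefore
$$
b^2\ge d^2+2ad+\kappa^2d^2-2\kappa(1-\kappa)ad\ge d^2t+\tfrac32ad.
$$
This completes the proof of (21).

It suffices to prove (5) for $k\le\dim\mathfrak A_0$. By the min–max principle, each $t_j=\tan^2\theta_j$ with $j\le k$ is either an eigenvalue of $T^2$ above its essential spectrum, listed with multiplicity, or the maximum of the essential spectrum. Using eigenvectors in the first case and Weyl sequences in the second, we can choose orthonormal systems $u_n^{(1)},\dots,u_n^{(k)}$ with $(T^2-t_j)u_n^{(j)}\to0$. For every $n$,
$$
\sum_{j\le k}\Bigl(\|B^*u_n^{(j)}\|^2+\frac da\|SA_0u_n^{(j)}\|^2\Bigr)\le\sum_{j\le k}s_j(B)^2+ad\sum_{j\le k}\sin^2\theta_j.
$$
By (21), the lower limit of the left side is at least
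$$
d^2\sum_{j\le k}\tan^2\theta_j+ad\sum_{j\le k}\sin^2\theta_j.
$$
This proves (5).

The bound on $\tan^2\widehat\Theta$ follows by doubling and Ky Fan dominance, as in Section 4. Applying Ky Fan dominance to the $\ell^{p/2}$ norm gives the Schatten bounds. ∎

## 6. Sharpness

**Example 6 (equality in every norm).** This is an operator version of [AMS, Example 2.4]. Let $K\ge0$ be any operator on $\mathfrak A_0$ with $\|K\|<\sqrt2\,d$. Take $\mathfrak A_1=\mathfrak A_0\oplus\mathfrak A_0$ and
$$
A_0=0,\qquad A_1=\begin{pmatrix}dI&0\\0&-dI\end{pmatrix},\qquad B=\frac1{\sqrt2}\,(K\ \ K).
$$
Then $BA_1^{-1}B^*=0$, so the graph of $-A_1^{-1}B^*$ lies in $\operatorname{Ker}L\subset\operatorname{Ran}Q$. Since $\operatorname{Ran}Q$ is itself a graph over $\mathfrak A_0$, we get $X=-A_1^{-1}B^*$. Hence
$$
\tan\Theta=K/d=|B^*|/d.
$$
Equality thus holds in (3), (4) and (5), whatever the singular numbers of $K$ are.

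The threshold $\sqrt2\,d$ is known to be the best one depending on $d$ alone. With the same $A$, $\mathfrak A_0=\mathbb C$ and $B=(\sqrt2\,d\ \ 0)$, the spectrum of $L$ is $\{-d,2d\}$, so $Q=0$.

**Example 7 (three strengthenings that fail).** Up to unitary equivalence, this is a special case of a $4\times4$ example from [MS], reproduced in [AM, Example 4.4]. Fix any $a>0$. On $\mathbb C^2\oplus\mathbb C^2$, take
$$
A_0=\begin{pmatrix}0&a\\a&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}0&\gamma\\\gamma&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\varepsilon\\0&0\end{pmatrix},
$$
with $\varepsilon>0$ small. The graph of $\operatorname{diag}(x_1,x_2)$ is invariant under $L$ exactly when
$$
\gamma x_1-ax_2=\varepsilon,\qquad \gamma x_2-ax_1=-\varepsilon x_1x_2.
$$
Adding and subtracting these equations shows that they are solved by $x_j=\tan\theta_j$, where
$$
\theta_1+\theta_2=\arctan\frac\varepsilon d,\qquad \theta_1-\theta_2=\arctan\frac\varepsilon{\gamma+a}.
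$$
For small $\varepsilon$, the eigenvalues of $L$ on this graph are close to $\pm a$, so the graph is $\operatorname{Ran}Q$. Thus $\theta_1>\theta_2>0$ are the principal angles, while $s_1(B)=\varepsilon$ and $s_2(B)=0$. This has three consequences.

1. The termwise bound $\tan\theta_2\le s_2(B)/d$ fails. The condition $|\Delta|=2d$ in the last assertion of Theorem 1 is therefore necessary.

2. As $\varepsilon\to0$, the numbers $d\tan\theta_1/\varepsilon$ and $d\tan\theta_2/\varepsilon$ tend to positive limits with sum $1$. Hence the constant $1/d$ in (3) is optimal for every gap length, and (4) fails for all Schatten quasi-norms with $0<p<1$.

3. For $a>0$ and small $\|V\|$, Motovilov and Selin [MS] proved the stronger operator norm bound $\|\tan2\Theta\|\le2\|B\|/d$. Unlike (1), it does not extend to the trace norm. Indeed, strict convexity of the tangent gives
$$
\tan2\theta_1+\tan2\theta_2>2\tan(\theta_1+\theta_2)=\frac2d\bigl(s_1(B)+s_2(B)\bigr).
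$$
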